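\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\Os}{\Omega^{\sharp}}

\begin{document}

\title{Sharp Penrose Inequalities with Charge for Quasi-Local Masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the charged Penrose inequality, with optimal constants, for the Brown-York and Liu-Yau masses. In particular, each of these masses is at least the total enclosed charge. The horizon may have any number of components, no pointwise condition is placed on the flux through the boundary, and in the Liu-Yau case the data need not be symmetric or maximal. The bound is saturated by Reissner-Nordstr\"om annuli, and by Majumdar-Papapetrou domains of arbitrary convex shape. As an application, Bekenstein's bound with charge, angular momentum, and horizon entropy is established for two classes of axisymmetric data. These results sharpen inequalities of Alaee, Khuri, and Yau.
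\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec1}

The entropy bound of Bekenstein \cite{Bekenstein}, in the form which accounts for charge $Q$ and angular momentum $\cJ$ \cite{Hod}, predicts that a system of energy $\mathcal{E}$ and radius $\cR$ containing black holes of area $A$ obeys
\begin{equation}\label{bek}
\sqrt{(\mathcal{E}\cR)^2-\cJ^2}-\frac{Q^2}{2}\geq\frac{A}{8\pi},
\end{equation}
in units with $c=G=1$. When $\cJ=0$ and $\cR$ is the area radius $\rho=\sqrt{A/4\pi}$, this is the charged Penrose inequality $\mathcal{E}\geq\frac12(\rho+Q^2/\rho)$. For several black holes the latter can fail if $\rho<|Q|$ \cite{WY}, and the correct statement is
\begin{equation}\label{cpi}
\mathcal{E}\geq|Q|,\qquad\qquad \rho\leq\mathcal{E}+\sqrt{\mathcal{E}^2-Q^2}.
\end{equation}
For the ADM mass the first inequality is due to Gibbons, Hawking, Horowitz, and Perry \cite{GHHP}. The second was proved in time symmetry by Khuri, Weinstein, and Yamada \cite{KWY}, following the uncharged theorems of Huisken-Ilmanen \cite{HI} and Bray \cite{Bray}. General asymptotically flat data are treated in recent preprints of OpenAI \cite{OA1,OA2}.

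Alaee, Khuri, and Yau \cite{AKY} studied these inequalities with $\mathcal{E}$ a quasi-local mass of a surface $\Sigma$ surrounding the black holes. For a strictly outerminimizing horizon $\Sigma_*$ whose components have charges $Q_i$, their Theorem 2.1 gives
\begin{equation}\label{aky}
m_{BY}(\Sigma)\geq\frac12\Big(\sum_i Q_i^2\Big)^{1/2},\qquad\quad
m_{BY}(\Sigma)\geq\frac{|Q|}{2}+\alpha^2\sqrt{\frac{\pi}{|\Sigma_*|}}\,Q^2 .
\end{equation}
The second bound requires $\Sigma_*$ to be connected, and $\alpha<1$ is a factor which is small for small domains. They also obtain bounds for the Liu-Yau and Wang-Yau masses, with coefficients depending on solutions of auxiliary equations. Chen and McCormick \cite{CM} later proved sharp time-symmetric inequalities for a weighted mass with Reissner-Nordstr\"om reference, assuming a pointwise comparison between the physical and reference fluxes. Reall \cite{Reall} proved a mass-charge inequality for a spinorial mass of Dougan-Mason type which contains an electromagnetic correction.

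Here we prove \eqref{cpi} for the unmodified Brown-York and Liu-Yau masses, in a stronger form which is sharp at every finite radius. The obstacle is that the Shi-Tam extension \cite{ST} carries no electric field, while the cost of a field matching the flux through $\Sigma$ depends on more than $Q$. We therefore remove the field before extending. This is done by a conformal change which fixes the boundary metric, raises the mean curvature, and shrinks areas by at most a prescribed factor. The equation is solved on a long chain of reflected copies of the domain, which eliminates the boundary term at the horizon. The idea of trading flux for mass through a conformal factor with a floor, and then optimizing, appears for the ADM mass in \cite{OA1}; see also \cite{McCormick} for a conformal proof of the mass-charge inequality.

To pass to general initial data we use the coupled graph and conformal deformation of \cite{OA1,OA2}, which builds on the generalized Jang equation of Bray and Khuri \cite{BK}. The interior equations, their curvature identity, the penalty that enforces a floor, and the filling of the horizon are adapted from those works. What is added here is a transmission problem along $\Sigma$, which preserves the boundary metric and bounds the new mean curvature from below pointwise, up to small errors. All the required estimates are proved below, and no theorem of \cite{OA1,OA2} is assumed.

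Three questions are not settled here. We do not treat the Wang-Yau energy with a nonconstant time function, our angular momentum term is not the Kerr-Newman term $4\pi\cJ^2/A$, and we exhibit cases of equality without classifying them.

\section{Statement of Main Results}\label{sec2}

Let $(\Omega,g,k,E,B)$ be a smooth, connected, oriented, 3-dimensional initial data set without charged matter, so that
\begin{equation*}
16\pi\mu=R+(\Tr k)^2-|k|^2,\qquad 8\pi J=\Div\big(k-(\Tr k)g\big),\qquad \Div E=\Div B=0.
\end{equation*}
The densities of the nonelectromagnetic matter are $\mu_{EM}=\mu-\frac{1}{8\pi}(|E|^2+|B|^2)$ and $J_{EM}=J+\frac{1}{4\pi}E\times B$. The boundary is compact. It consists of an outer sphere $\Sigma$, whose metric $\sigma$ is always assumed to have positive Gauss curvature, and an inner part $\Sigma_h$ which may be empty or disconnected. The unit normal $\nu$ points out of $\Omega$ on $\Sigma$ and into $\Omega$ on $\Sigma_h$. With $H$ the corresponding mean curvature, the null expansions are $\theta_\pm=H\pm\Tr_{\partial\Omega}k$. The surface $\Sigma$ is untrapped if $\theta_\pm>0$, in which case $|\vec H|=\sqrt{\theta_+\theta_-}$. The total charge is given by $Q^2=Q_e^2+Q_b^2$, where $4\pi Q_e$ and $4\pi Q_b$ are the fluxes of $E$ and $B$ through $\Sigma$.

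If $H_0$ is the mean curvature of the isometric embedding $(\Sigma,\sigma)\hookrightarrow\mathbb{R}^3$, the Brown-York \cite{BY} and Liu-Yau \cite{LY} masses are
\begin{equation*}
m_{BY}(\Sigma)=\frac{1}{8\pi}\int_\Sigma(H_0-H),\qquad\quad m_{LY}(\Sigma)=\frac{1}{8\pi}\int_\Sigma(H_0-|\vec H|).
\end{equation*}
Let $A_{\min}$ be the infimum of the areas of closed surfaces separating $\Sigma$ from $\Sigma_h$ and from any ends of $\Omega$. We set
\begin{equation*}
\cR_0=\frac{1}{8\pi}\int_\Sigma H_0,\qquad\quad\rho=\sqrt{\frac{A_{\min}}{4\pi}},\qquad\quad\rho_*=\max\{\rho,|Q|\},
\end{equation*}
with the convention $Q^2/\rho_*=0$ if $\rho_*=0$. The radius $\cR_0$ is half the mean width of the embedded surface. It lies between the area radius of $\Sigma$ and the radius of the smallest ball containing the image.

\begin{theorem}\label{thmBY}
Let $(\Omega,g)$ be compact, or complete with arbitrary ends, and let $E$, $B$ be divergence free with $R\geq2(|E|^2+|B|^2)$. Suppose that $H>0$ on $\Sigma$ and $H\leq0$ on $\Sigma_h$. Then $\rho_*<\cR_0$, and $m=m_{BY}(\Sigma)$ satisfies
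\begin{equation}\label{main}
m\;\geq\;\cR_0-\sqrt{(\cR_0-\rho_*)\Big(\cR_0-\frac{Q^2}{\rho_*}\Big)}\;\geq\;\frac12\Big(\rho_*+\frac{Q^2}{\rho_*}\Big).
\end{equation}
In particular $m\geq|Q|$, and
\begin{equation}\label{main2}
m\geq\sqrt{\frac{A_{\min}}{16\pi}}+\sqrt{\frac{\pi}{A_{\min}}}\,Q^2\qquad\text{whenever}\quad A_{\min}\geq4\pi Q^2 .
\end{equation}
\end{theorem}

\begin{remark}
Under the hypotheses of \cite[Theorem 2.1]{AKY} we have $A_{\min}=|\Sigma_*|\geq4\pi\sum Q_i^2$, by the area-charge inequality \cite[Proposition 4.2]{AKY}. Thus \eqref{main} implies both bounds in \eqref{aky}, and the second holds with $\alpha=1$. For $n$ equal charges, $m\geq|Q|$ improves the first by the factor $2\sqrt n$.
\end{remark}

\begin{remark}
The first inequality of \eqref{main} is optimal on both branches. For the Reissner-Nordstr\"om annulus between the horizon $r_+$ and the sphere of area radius $r$ we have $\cR_0=r$, $\rho=r_+$, and $m_{BY}=r-\sqrt{(r-r_+)(r-Q^2/r_+)}$. Hence equality occurs for every triple $|Q|<\rho<\cR_0$.

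Next let $D\subset\mathbb{R}^3$ be any smooth convex body with positive Gauss curvature, and let $\mathcal{G}_i\sim|x-x_i|^{-1}$ be its Dirichlet Green's functions with poles $x_1,\dots,x_n$. On $D\setminus\{x_i\}$ put $g=(1+\sum q_i\mathcal{G}_i)^2g_{\mathbb{R}^3}$ and $E=-\nabla\log(1+\sum q_i\mathcal{G}_i)$, with $q_i>0$ small. These Majumdar-Papapetrou data are complete and have $H=H_0+2\sum q_i\partial_\nu\mathcal{G}_i>0$. Therefore $m_{BY}=\sum q_i=|Q|$. As $\rho^2\leq\sum q_i^2<Q^2$ for $n\geq2$, they also show that $\rho_*$ cannot be replaced by $\rho$.
\end{remark}

The same bound holds without time symmetry for the Liu-Yau mass.

\begin{theorem}\label{thmLY}
Let $(\Omega,g,k,E,B)$ be compact, and satisfy either $\mu_{EM}\geq|J_{EM}|$ or $\mu_{EM}\geq|J|$. Suppose that $\Sigma$ is untrapped, and that each component of $\Sigma_h$ has $\theta_+\leq0$ or has $\theta_-\leq0$. Then $\rho_*<\cR_0$, and $m=m_{LY}(\Sigma)$ satisfies \eqref{main}. In particular $m_{LY}(\Sigma)\geq|Q|$ and \eqref{main2} holds.
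\end{theorem}

This should be compared with \cite[Theorems 2.8 and 2.10]{AKY}, which involve $|\Sigma_h|$ and constants $\gamma$, $\lambda$ depending on the data.

Suppose now that the data and the boundary are invariant under a $U(1)$ action with generator $\eta$. The angular momentum and the circumference radius are
\begin{equation*}
\cJ=\frac{1}{8\pi}\int_\Sigma k(\eta,\nu),\qquad\qquad\cR_c=\sup_\Omega|\eta|.
\end{equation*}

\begin{theorem}\label{thmJ}
Let the data be axisymmetric with $J(\eta)=0$ and $\cR_c<\infty$. Assume either
\begin{enumerate}
\item the hypotheses of Theorem \ref{thmBY}, $\Tr k=0$, $\mu_{EM}\geq0$, and $m=m_{BY}(\Sigma)$; or
\item the hypotheses of Theorem \ref{thmLY}, $\eta\wedge d\eta=0$, and $m=m_{LY}(\Sigma)$.
\end{enumerate}
Then \eqref{main} holds with $Q^2$ replaced by $Q^2+4\cJ^2/\cR_c^2$ throughout, including in $\rho_*$. Consequently
\begin{equation}\label{mainJ}
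m^2\geq\frac{(\rho^2+Q^2)^2}{4\cR_0^2}+\frac{2\cJ^2}{\cR_c^2},
\end{equation}
and the Bekenstein bound \eqref{bek} holds with $\mathcal{E}=m$, $A=A_{\min}$, and $\cR=\max\{\cR_0,\cR_c\}$.
\end{theorem}

Theorem \ref{thmBY} is proved in Sections \ref{sec3} and \ref{sec4}, which do not involve the Jang equation. The other two theorems occupy Sections \ref{sec5}--\ref{sec7}.

\section{Gluing and the Uncharged Inequality}\label{sec3}

A duality rotation preserves the energy conditions, so we assume from now on that $Q_b=0$ and $Q=Q_e\geq0$. We encode $E$ in the closed 2-form $\omega=\iota_EdV$, which has the same norm and is kept fixed when the metric changes. Under $g\mapsto u^4g$,
\begin{equation}\label{conf}
R\mapsto u^{-4}\Big(R-\frac{8\Delta u}{u}\Big),\qquad H\mapsto u^{-2}\Big(H+\frac{4\partial_\nu u}{u}\Big),\qquad|\omega|^2\mapsto u^{-8}|\omega|^2.
\end{equation}
By a \emph{region} we mean a compact $(\Omega,g,\omega)$ with $R\geq2|\omega|^2$, $H>0$ on $\Sigma$, and $H\leq0$ on $\Sigma_h$. We write $\cH=\frac{1}{8\pi}\int_\Sigma H$, so that $m_{BY}=\cR_0-\cH$.

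By the coarea formula,
\begin{equation}\label{area}
A_{\min}=\inf\Big\{\int_\Omega|\nabla\varphi|\;:\;\varphi\in\mathrm{Lip}_c(\Omega),\ \varphi|_\Sigma=1,\ \varphi|_{\Sigma_h}=0\Big\}.
\end{equation}
Three elementary facts will be used freely. If $g'\geq c^2g$ then $\rho(g')\geq c\rho(g)$. Passing to a subdomain with the same outer boundary does not decrease $\rho$. Attaching to $\Sigma$ a collar foliated by mean convex surfaces does not decrease $\rho$, since the unit normal of the foliation has positive divergence.

A \emph{corner} is a closed interior surface such that $g$ and $\omega$ are smooth up to each side, their pullbacks from the two sides agree, and the mean curvatures taken with respect to the outward normals of the two sides have nonnegative sum.

\begin{lemma}\label{smooth}
Let $(\Omega,g)$ be compact with finitely many disjoint corners, and with $H\leq0$ on $\Sigma_h$. Suppose that $\omega$ is defined, closed, and satisfies $R\geq2|\omega|^2$ on an open set $O$ containing $\Sigma$ and the corners. Then there are smooth $g_j$, $\omega_j$ with the same properties and the same $\sigma$, such that $g_j\to g$ uniformly on $\Omega$ and smoothly away from the corners, and $\omega_j=\omega$ outside the $1/j$-neighborhood of the corners.
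\end{lemma}

\begin{proof}
Miao's mollification \cite[Proposition 3.1]{Miao02} gives metrics $g_j'\to g$ uniformly, which agree with $g$ outside that neighborhood and have scalar curvature bounded below independently of $j$. We may take them to be smooth. Let $z$ be the signed distance to a corner. On each side $\omega=\omega_0+d\beta$, where $\omega_0$ is the pullback of $\omega|_{z=0}$ and $\beta=\int_0^z\iota_{\partial_z}\omega=O(|z|)$. Put $\omega_j=\omega_0+d(\zeta(jz)\beta)$, with $\zeta=0$ near $0$ and $\zeta=1$ outside $(-1,1)$. These forms are smooth, closed, and uniformly bounded. Hence $R(g_j')+\vartheta_j\geq2|\omega_j|^2$ on $O$, for uniformly bounded smooth functions $\vartheta_j\geq0$ supported within distance $2/j$ of the corners.

Solve $-4\Delta_{g_j'}u_j=\vartheta_j$ with $u_j=1$ on $\Sigma$ and $\partial_\nu u_j=0$ on $\Sigma_h$. Then $u_j\geq1$, and $u_j\to1$ uniformly because $\vartheta_j\to0$ in $L^2$. Once $u_j\leq2$, \eqref{conf} shows that $g_j=u_j^4g_j'$ has the stated properties.
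\end{proof}

We recall the localized Riemannian Penrose inequality: every region satisfies
\begin{equation}\label{known}
m_{BY}(\Sigma)\geq\rho/2.
\end{equation}
If $\Sigma_h=\emptyset$ this is the theorem of Shi and Tam \cite{ST}. Otherwise $A_{\min}$ is attained by a smooth outerminimizing minimal surface, and one applies Bray's theorem \cite{Bray} with corners \cite[Proposition 3.1]{MM} after attaching the Shi-Tam extension. By Lemma \ref{smooth}, \eqref{known} also holds for regions with corners. We need the following refinement. It is due to Miao \cite{Miao09} when $\sigma$ is round, and the flow in its proof is the one used in \cite{EMW,LM}.

\begin{proposition}\label{neutral}
Every region satisfies $\cH^2+\rho\cR_0\leq\cR_0^2$.
\end{proposition}

\begin{proof}
Let $\varpi_0\in C^\infty(S^2)$ be the support function of the image of $\Sigma$ in $\mathbb{R}^3$, and let $\varpi_r=e^{r(\Delta+2)}\varpi_0$. Since $e^{r\Delta}\varpi_0$ is an average of rotated copies of $\varpi_0$, the tensor $\nabla^2\varpi_r+\varpi_rg_{S^2}$ is positive definite. Thus $\varpi_r$ is the support function of a convex surface $\Sigma_r$ with positive Gauss and mean curvatures $K_r$, $H_r$. These surfaces move outward with speed $\kappa=(\Delta+2)\varpi_r=H_r/K_r$, so the exterior Euclidean metric is $\kappa^2dr^2+\sigma_r$. By Minkowski's formula $\cR(r):=\frac{1}{8\pi}\int_{\Sigma_r}H_r$ is the mean value of $\varpi_r$, whence $\cR(r)=e^{2r}\cR_0$.

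In a metric $v^2dr^2+\sigma_r$ the leaves have mean curvature $H=\kappa H_r/v$. By the Gauss and Riccati equations, the scalar curvature vanishes precisely when
\begin{equation}\label{qs}
\partial_rH+vH^2=-\Delta_{\sigma_r}v+K_r\Big(v+\frac{\kappa^2}{v}\Big)=-\Delta_{\sigma_r}v+\frac{H_r^2}{H}+H.
\end{equation}
This has the form $\kappa H_r\partial_rv=v^2\Delta_{\sigma_r}v-K_rv^3+cv$, with $c$ a smooth function independent of $v$. As $K_r>0$, the maximum principle bounds $v$ above and away from zero on finite intervals. So there is a solution for all $r\geq0$ whose initial mean curvature is that of $\Sigma\subset\Omega$ (cf.\ \cite{EMW}).

Let $\cH(r)=\frac1{8\pi}\int_{\Sigma_r}H$. Integrating \eqref{qs} and using the Cauchy-Schwarz inequality gives $\cH'\geq\cR^2/\cH+\cH$. Together with $\cR'=2\cR$, this shows that $(\cR^2-\cH^2)/\cR$ is nonincreasing. Now \eqref{known}, applied to $\Omega$ with $[0,r]\times\Sigma$ attached and with $\omega=0$, yields $\cH(r)\leq\cR(r)-\rho/2$. Therefore
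\begin{equation*}
\frac{\cR_0^2-\cH(0)^2}{\cR_0}\geq\frac{\cR(r)^2-\cH(r)^2}{\cR(r)}\geq\rho-\frac{\rho^2}{4\cR(r)},
\end{equation*}
and we let $r\to\infty$.
\end{proof}

\section{Brown-York Mass and Charge}\label{sec4}

The main step is the following family of inequalities.

\begin{proposition}\label{key}
Every region satisfies
\begin{equation}\label{family}
(\cH+sQ)^2+(1-s^2)\rho\cR_0\leq\cR_0^2\qquad\text{for all }s\in[0,1].
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $0<s<1$ and $Q>0$, so that $\Sigma_h\neq\emptyset$. For $n$ odd take $n$ copies of $\Omega$ with alternating orientations. Glue the $i$th copy to the next along $\Sigma_h$ if $i$ is odd, and along $\Sigma$ if $i$ is even. The result $\Omega_n$ has the first copy of $\Sigma$ as outer boundary and the last copy of $\Sigma_h$ as inner boundary. Put the form $\omega$ on every copy. Since all of $\partial\Omega$ has nonnegative mean curvature with respect to the outward normal, the gluing surfaces are corners.

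If $\varphi$ is a competitor in \eqref{area} for $\Omega_n$, with restrictions $\varphi_i$ to the copies, then $\varphi_1-\varphi_2+\cdots+\varphi_n$ is a competitor for $\Omega$. Thus $\rho(\Omega_n)\geq\rho$. Moreover there is a Lipschitz function $\xi:\Omega_n\to[0,1]$ which equals $1$ on the outer boundary, drops by $1/n$ across each copy, and has $\int|\nabla\xi|^2\leq C/n$. Here and below $C$ is independent of $n$. By Lemma \ref{smooth} we may replace $\Omega_n$ by a smooth region with the same $\sigma$ and $Q$, at the cost of errors in $\rho(\Omega_n)$ and $\cH$ which tend to zero as $n\to\infty$. Let $E$ be the vector field dual to its 2-form.

Set $u_0=\sqrt{1-s^2}$. Choose a smooth function $\beta$ with $\beta'>0$, $\beta(u_0)=0$, and $\beta(u)\leq u$ on $[u_0,1]$. Then $G(u)=(2\int_{u_0}^u\beta)^{1/2}$ is smooth and increasing on $[u_0,1]$, and $\beta$ may be chosen to make $G(1)$ arbitrarily close to $s$. Minimize the convex functional
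\begin{equation*}
\int_{\Omega_n}\Big(|\nabla u|^2+\frac14|E|^2G(u)^2\Big)
\end{equation*}
subject to $u=1$ on $\Sigma$. By truncation the minimizer satisfies $u_0\leq u\leq1$. It is a smooth solution of $\Delta u=\frac14|E|^2\beta(u)$, with $\partial_\nu u=0$ on the inner boundary and $\partial_\nu u\geq0$ on $\Sigma$. Comparison with a function equal to $u_0$ outside a fixed neighborhood of $\Sigma$ shows that the minimum is at most $C$.

Consider $X=G(u)\big(\nabla u-\frac12G(u)E\big)$, for which $\|X\|_{L^2}\leq C$. Since $GG'=\beta$ and $\Div E=0$,
\begin{equation*}
\Div X=G'(u)\Big|\nabla u-\frac12G(u)E\Big|^2\geq0.
\end{equation*}
It follows that
\begin{equation*}
G(1)\int_\Sigma\partial_\nu u-2\pi G(1)^2Q=\int_{\Omega_n}\Div(\xi X)\geq\int_{\Omega_n}\langle X,\nabla\xi\rangle\geq-\frac{C}{\sqrt n}.
\end{equation*}
By \eqref{conf} and $\beta(u)\leq u$, the metric $u^4g$ makes $\Omega_n$ a region with zero 2-form and boundary metric $\sigma$. Its value of $\cH$ is at least $\cH+G(1)Q-o(1)$, and its value of $\rho$ is at least $u_0^2\rho-o(1)$. Apply Proposition \ref{neutral}, let $n\to\infty$, and then let $G(1)\to s$.
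\end{proof}

To handle ends, and later the Jang surface, we show that a long neck can be traded for a minimal boundary. The argument uses Gromov's $\mu$-bubbles \cite{Gromov}, which were applied to the Penrose inequality by Zhu \cite{Zhu}.

\begin{lemma}\label{neck}
Let $(M_j,g_j)$ be complete with compact boundary $\Sigma\sqcup\Sigma_h^j$, and let $L_j\to\infty$. Assume that
\begin{enumerate}
\item on a fixed collar of $\Sigma$, the $g_j$ converge smoothly to a metric with $H>0$ on $\Sigma$;
\item the possibly empty surface $\Sigma_h^j$ has $H\leq0$ and lies within distance $L_j/2$ of $\Sigma$;
\item on $O_j=\{\dist(\cdot,\Sigma)<L_j\}$ there is a closed 2-form with $R\geq2|\omega_j|^2$.
\end{enumerate}
Then for large $j$ there are compact domains $D_j\subset O_j\setminus\Sigma^j_h$ with outer boundary $\Sigma$, and functions $v_j\geq0$ vanishing on $\Sigma$, such that $(D_j,(1+v_j)^4g_j,\omega_j)$ is a region and $\partial_\nu v_j\to0$ uniformly on $\Sigma$.
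\end{lemma}

\begin{proof}
We omit the index $j$. Take a smooth function $\mathsf{d}$ with $|\mathsf{d}-\dist(\cdot,\Sigma)|\leq1$ and $|\nabla\mathsf{d}|\leq2$, and a regular value $L'\in(L-2,L-1)$. On $\{\mathsf{d}<L'\}$ put $\mathfrak{h}=4/(L'-\mathsf{d})$, so that $|\nabla\mathfrak{h}|\leq\mathfrak{h}^2/2$. Minimize $|\partial D\setminus\Sigma|+\int_D\mathfrak{h}$ among neighborhoods $D$ of $\Sigma$ in $\{\mathsf{d}<L'\}$. With normals pointing toward the outer boundary, $H<\mathfrak{h}$ on $\Sigma_h$ and on the level sets of $\mathsf{d}$ near $L'$, while $H>\mathfrak{h}$ on the leaves of a fixed small collar of $\Sigma$. These barriers yield a compact connected minimizer $D$, for which $\Gamma=\partial D\setminus\Sigma$ is a smooth, possibly empty, interior surface with $H=\mathfrak{h}$. By the maximum principle $\Gamma$ avoids the small collar.

Let $\varphi\geq0$ be Lipschitz on $D$. Comparing $D$ with the sublevel sets of $\varphi$, after cutting $\varphi$ off near $\Sigma$, and using the coarea formula gives
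\begin{equation*}
\int_\Gamma\varphi+\int_D\mathfrak{h}\varphi\leq\int_D|\nabla\varphi|+\int_\Sigma\varphi.
\end{equation*}
The choices $\varphi=\mathfrak{h}$, and $\varphi=\mathfrak{h}v^2$ with $v|_\Sigma=0$, produce
\begin{equation*}
\int_\Gamma\mathfrak{h}\leq\int_\Sigma\mathfrak{h}=O(L^{-1}),\qquad
\int_\Gamma\mathfrak{h}v^2\leq\int_D\Big(2\mathfrak{h}|v||\nabla v|-\frac12\mathfrak{h}^2v^2\Big)\leq2\int_D|\nabla v|^2.
\end{equation*}
The form $4\int_D|\nabla v|^2-\int_\Gamma\mathfrak{h}v^2$ is therefore coercive. So there is a harmonic $v$ with $v=0$ on $\Sigma$ and $4\partial_\nu v=-\mathfrak{h}(1+v)$ on $\Gamma$, where $\nu$ points into $D$. Testing with $\min\{v,0\}$ shows that $v\geq0$. Testing with $v$ gives $\int_D|\nabla v|^2\leq\frac12\int_\Gamma\mathfrak{h}\to0$, and hence $\partial_\nu v\to0$ on $\Sigma$ by elliptic estimates in the collar. By \eqref{conf}, the factor $(1+v)^4$ makes $\Gamma$ minimal and preserves $R\geq2|\omega|^2$.
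\end{proof}

\begin{proof}[Proof of Theorem \ref{thmBY}]
Inequality \eqref{family} holds for $\Omega$. In the noncompact case this follows by applying Proposition \ref{key} to the regions given by Lemma \ref{neck} with $M_j=\Omega$, and passing to the limit. Since $\cH>0$, the values $s=0$ and $s=1$ give $\rho<\cR_0$ and $0<\cH\leq\cR_0-Q$. Thus $\rho_*<\cR_0$, and the first inequality of \eqref{main} holds if $\rho\leq Q$. If $\rho>Q$ put
\begin{equation*}
\gamma=\sqrt{\frac{\cR_0-\rho}{\rho(\rho\cR_0-Q^2)}},\qquad\qquad s=\gamma Q<1.
\end{equation*}
Then $\cR_0^2-(1-s^2)\rho\cR_0=(\gamma\rho\cR_0)^2$, and \eqref{family} becomes
\begin{equation*}
\cH\leq\gamma(\rho\cR_0-Q^2)=\sqrt{(\cR_0-\rho)(\cR_0-Q^2/\rho)}.
\end{equation*}
The second inequality of \eqref{main} is that of the arithmetic and geometric means.
\end{proof}

\section{A Jang Deformation with Transmission Conditions}\label{sec5}

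Let the data be as in Theorem \ref{thmLY}. We may assume that $\Sigma_h\neq\emptyset$, since otherwise the assertion is the positivity theorem of \cite{LY}. Because $|B|^2\pm2\langle B,w\times E\rangle\geq-|w\times E|^2$, either energy condition implies
\begin{equation}\label{ec}
8\pi(\mu-J(w))\geq|E|^2-|w\times E|^2\qquad\text{for all }|w|\leq1.
\end{equation}
This is the only energy condition that will be used.\medskip

\noindent\textbf{Strict inequalities.} Solve $\Delta\varphi=-1$ with $\varphi|_\Sigma=0$ and $\partial_\nu\varphi|_{\Sigma_h}=-1$, so that $\varphi\geq0$. For $\Lambda$ large, $v=1-e^{-\Lambda\varphi}$ satisfies $-\Delta v>|k||\nabla v|$. Let $u=1+\varepsilon_0v$ with $\varepsilon_0>0$ small, and replace $(g,k)$ by $(u^4g,u^2k)$. Then $8\pi\mu$ becomes $u^{-4}(8\pi\mu-4\Delta u/u)$, the 1-form $8\pi J$ becomes $u^{-2}(8\pi J+4k(\nabla u,\cdot)/u)$, and $\theta_\pm$ becomes $u^{-2}(\theta_\pm+4\partial_\nu u/u)$. The right side of \eqref{ec} scales by $u^{-8}\leq u^{-4}$. Hence \eqref{ec} and the trapping conditions become strict. As $\varepsilon_0$ will be sent to zero at the end, we assume from now on that $\Sigma_h$ is strictly trapped, and that \eqref{ec} holds with $2\delta$ added on the right. Here $\delta<\min_\Sigma|\vec H|$ is any sufficiently small positive number.\medskip

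\noindent\textbf{The collar.} Put $H_c=|\vec H|-\delta$. On $\cC=[0,z_0]\times\Sigma$ consider
\begin{equation*}
g_c=4H_c^{-2}e^{2\Lambda z}dz^2+(1+z)^2\sigma,
\end{equation*}
and extend $\omega$ as the pullback of $\omega|_\Sigma$. The leaves have mean curvature $H_ce^{-\Lambda z}/(1+z)>0$. The scalar curvature is $\Lambda H_c^2e^{-2\Lambda z}/(1+z)+O(1)$, uniformly for $\Lambda\geq1$ and $z\leq1/\Lambda$. Fixing $\Lambda$ large and any $z_0\leq1/\Lambda$, we have $R\geq2|\omega|^2$ on $\cC$. Write $\Sigma'=\{z=z_0\}$.\medskip

\noindent\textbf{The filling.} Attach a handlebody to each component of $\Sigma_h$ to obtain a compact manifold $\Os$ with boundary $\Sigma$, and extend $g$ and $k$ smoothly. Let $\mathsf{r}$ be a smooth function such that $\{\mathsf{r}\leq0\}$ is the union of the handlebodies, and $\{|\mathsf{r}|\leq6r_1\}$ is a tubular neighborhood of $\Sigma_h$, disjoint from $\Sigma$, on which $\mathsf{r}$ is the signed distance. If $r_1$ and $c>0$ are small, there is a locally constant sign $\varsigma=\pm1$ on $\{\mathsf{r}\leq r_1\}$ such that
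\begin{equation}\label{trap}
\theta_\varsigma\leq-3c\ \text{ on the level sets with }|\mathsf{r}|\leq r_1,\qquad\quad c|\Tr k|\leq\delta\ \text{ on }\Omega.
\end{equation}
Fix $\varepsilon\in(0,1)$. Let $N$ be a large parameter, and set
\begin{equation*}
\ell=e^{-N\varepsilon},\qquad\qquad\tau=\ell^{3/2}.
\end{equation*}
In this section constants $C$ are independent of $N$. Replace $k$ by $k-\varsigma N^3\zeta(\mathsf{r})g$, where $\zeta\geq0$ is a fixed smooth function with $\zeta=1$ on $(-\infty,-r_1]$ and $\zeta=0$ on $[0,\infty)$. This leaves the data on $\Omega$ unchanged. Finally let $M=\Os\cup\cC$, with $g=g_c$ and $k=0$ on $\cC$.\medskip

\noindent\textbf{The equations.} The unknowns are a smooth function $f$ on $\Os$, extended by zero to $\cC$, and a continuous function $t$ on $M$ which is smooth up to each side of $\Sigma$. Fix a smooth $\psi\leq1$ with $\psi(t)=Nt$ for $t\leq0$ and $0\leq\psi'\leq N$. Define
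\begin{gather*}
\phi=e^{\psi(t)},\qquad p=\psi'(t),\qquad W=\sqrt{1+\phi^2|\nabla f|^2},\qquad w=\frac{\phi\nabla f}{W},\qquad a=|w|,\\
\bar g=g+\phi^2df^2,\qquad\hat g=e^{2t}\bar g,\qquad\bA=g^{-1}-\frac{p+2}{2+pa^2}\,w\otimes w,\\
Z=2t+\log W,\qquad U=e^t\phi W,\qquad V=U\bA\big(dZ-k(w,\cdot)\big),\\
F=\bA^{ij}\Big(\frac{\phi}{W}\nabla_{ij}f-k_{ij}\Big).
\end{gather*}
Note that $1-a^2=W^{-2}$. We compute in a $g$-orthonormal frame with $w=ae_1$, where
\begin{equation*}
\bA=\operatorname{diag}(\chi,1,1),\qquad\qquad\chi=\frac{2}{W^2(2+pa^2)}.
\end{equation*}
The trace over $e_2,e_3$ is written $\Tr_\perp$. Differentiating $W$ gives
\begin{equation}\label{dZ}
dZ=(2+pa^2)\,dt+\frac{\phi}{W}\nabla^2f(w,\cdot).
\end{equation}

\begin{lemma}\label{identity}
For any $f$, $t$, and $k$, the scalar curvature of $\hat g$ satisfies
\begin{equation}\label{scal}
\tfrac12e^{2t}\hat R\geq8\pi(\mu-J(w))+F\Tr k+w(F)-U^{-1}\Div V.
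\end{equation}
If $f=F=0$ on $\Sigma$, then the mean curvature of $\Sigma$ in $(\Os,\hat g)$ satisfies
\begin{equation}\label{mean}
e^t\hat H=\frac{H+2\partial_\nu t}{W}\geq|\vec H|+\frac{\langle V,\nu\rangle}{e^t\phi}.
\end{equation}
\end{lemma}

\begin{proof}
In the static spacetime $-\phi^2dx_0^2+\bar g$, the graph $x_0=f$ has induced metric $g$. Along it $\partial_{x_0}=\phi W(n-w)$, where $n$ is the future unit normal. By Killing's equation its second fundamental form is
\begin{equation*}
h=\frac{1}{\phi W}\operatorname{Sym}\nabla(\phi Ww)=\frac{\phi}{W}\nabla^2f+p\,(dt\otimes w+w\otimes dt).
\end{equation*}
The Einstein tensor evaluated on $(\partial_{x_0},n)$ equals $\frac12\phi W\bar R$. The Gauss-Codazzi equations then give $\frac12\bar R=8\pi(\mu_h-J_h(w))$, where $\mu_h$, $J_h$ are the densities of $(g,h)$. With $S=h-k$ and $\Pi=S-(\Tr S)g$ we have $8\pi(\mu_h-\mu)=\frac12\langle\Pi,S\rangle-\langle\Pi,h\rangle$ and $8\pi(J_h-J)=\Div\Pi$. This yields the identity of Bray and Khuri \cite{BK} in the form
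\begin{equation*}
\tfrac12\bar R=8\pi(\mu-J(w))+\tfrac12\langle\Pi,S\rangle-\frac{1}{\phi W}\Div(\phi W\,\Pi w).
\end{equation*}
Next use $\frac12e^{2t}\hat R=\frac12\bar R-2W^{-1}\Div(W\bar\nabla t)-|dt|_{\bar g}^2$, together with $U^{-1}\Div(UFw)=w(F)+F(\Tr h+w(t))$. We find
\begin{equation*}
\tfrac12e^{2t}\hat R=8\pi(\mu-J(w))+F\Tr k+w(F)-U^{-1}\Div\big(U(\Pi w+2\bar\nabla t+Fw)\big)+\mathcal{T},
\end{equation*}
where
\begin{equation*}
\mathcal{T}=\tfrac12\langle\Pi,S\rangle+F\Tr S+\Pi(w,\nabla t)+Fw(t)+(2p+1)|dt|^2_{\bar g}.
\end{equation*}
Put $\vartheta=\Tr_\perp S$ and $y=\chi(S_{11}-2pat_1)$, so that $F=\vartheta+y$. By \eqref{dZ},
\begin{equation}\label{V}
U^{-1}V=\big(2W^{-2}t_1+ay\big)e_1+\sum_{i=2,3}(2t_i+aS_{1i})e_i=\Pi w+2\bar\nabla t+Fw.
\end{equation}
Moreover $\frac12\langle\Pi,S\rangle\geq\sum_{i=2,3}S_{1i}^2-\frac14\vartheta^2-\vartheta S_{11}$, and so
\begin{equation*}
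\mathcal{T}\geq\sum_{i=2,3}\big(S_{1i}^2+aS_{1i}t_i+t_i^2\big)+\frac34\vartheta^2+\vartheta y+\frac{y^2}{\chi}+(2p+1)\big(ayt_1+W^{-2}t_1^2\big).
\end{equation*}
Minimizing over $t_1$ shows that the last two terms sum to at least $W^2(1-a^2/4)y^2\geq y^2$. Hence $\mathcal{T}\geq0$, which proves \eqref{scal}.

On $\Sigma$ we have $w=b\nu$ with $|b|=a$. Since $f=0$ there, the $\bar g$-unit normal is $\nu/W$ and $\bar H=H/W$. This gives the equality in \eqref{mean}. Also $\Tr_\Sigma S=bH-\Tr_\Sigma k$, so by \eqref{V} and $F=0$,
\begin{equation*}
\frac{H+2\partial_\nu t}{W}-\frac{\langle V,\nu\rangle}{e^t\phi}=\frac HW+Wb(bH-\Tr_\Sigma k)=\frac{H-b\Tr_\Sigma k}{\sqrt{1-b^2}}\geq|\vec H|.\qedhere
\end{equation*}
\end{proof}

Let $P=P(t)$ be smooth with $0\leq P\leq N^8$, such that $P=N^8$ for $t\leq-\varepsilon+\frac{1}{2N}$ and $P=0$ for $t\geq-\varepsilon+\frac1N$. Subscripts $-$ and $+$ denote values on $\Sigma$ taken from $\Os$ and from $\cC$. We consider the system
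\begin{equation}\label{sys1}
F=\tau f\ \text{ in }\Os,\qquad\qquad f=0\ \text{ on }\Sigma,
\end{equation}
\begin{equation}\label{sys2}
\begin{aligned}
&\Div V=U\big(w(\tau f)+\delta-P\big)\ \text{ in }\Os,&\qquad&\Div V=0\ \text{ in }\cC,\\
&\langle V_+-V_-,\nu\rangle=e^t\phi\,(\delta-P)\ \text{ on }\Sigma,&&\langle V,\nu\rangle=0\ \text{ on }\Sigma'.
\end{aligned}
\end{equation}
For use in a homotopy we allow $k$ to be replaced by $\lambda k$ with $\lambda\in[0,1]$, the collar being unchanged. This can only increase $|\vec H|$. A \emph{solution} will always mean one with $t\geq-\varepsilon$, so that $\ell\leq\phi\leq e$.

On the collar $V=2\nabla\Phi$, where $\Phi=\int_{-\infty}^te^{x+\psi(x)}dx\leq e^t\phi$. Thus $\Phi$ is harmonic with Neumann condition on $\Sigma'$, and the extreme values of $t|_{\cC}$ are attained on $\Sigma$. Furthermore $e^t\hat H_+=H_c+\langle V_+,\nu\rangle/(e^t\phi)$, so \eqref{mean} and \eqref{sys2} imply
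\begin{equation}\label{jump}
e^t(\hat H_--\hat H_+)\geq P\geq0.
\end{equation}

\begin{lemma}\label{floor}
If $N$ is large, then every solution, for any $\lambda\in[0,1]$, satisfies $|F|\leq CN^3$, $t>-\varepsilon$, and
\begin{equation}\label{small}
\int_{\Os}U+\int_\Sigma e^t\phi\leq CN^{16}\ell^{1/2}.
\end{equation}
If $\lambda=1$, then also $|F|\geq c$ on $\{\mathsf{r}\leq0\}$.
\end{lemma}

\begin{proof}
The bound on $F$ follows from \eqref{sys1} at the extrema of $f$.

Suppose that $t=-\varepsilon$ at some point, which we may take in $\Os$. If it lies on $\Sigma$, then $(\partial_\nu t)_-\leq0\leq(\partial_\nu t)_+$. Hence $e^t(\hat H_--\hat H_+)\leq H$, contradicting \eqref{jump} since $P=N^8$. If it is an interior point, then \eqref{scal} and \eqref{sys2} give $\frac12e^{2t}\hat R\geq N^8-CN^6$ there. On the other hand $dt=0$ and $\nabla^2t\geq0$, so $e^{2t}\hat R\leq\bar R$. View $\bar g$ as the metric on the graph of $f$ in the Riemannian warped product $g+\phi^2dx_0^2$. As $\nabla^2\phi\geq0$, the ambient sectional curvatures at this point are at most $C$. As $d\phi=0$, the second fundamental form is $h=\phi W^{-1}\nabla^2f$. The Gauss equation gives
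\begin{equation*}
\tfrac12\bar R\leq C+\tfrac14(\Tr_\perp h)^2+W^{-2}h_{11}\Tr_\perp h.
\end{equation*}
Here $b:=\Tr_\perp h+\chi h_{11}=O(N^3)$ by \eqref{sys1}, and $\gamma:=W^{-2}/\chi\in[1,N]$. Therefore
\begin{equation*}
\tfrac12\bar R\leq C+\gamma\big(b\Tr_\perp h-\tfrac34(\Tr_\perp h)^2\big)\leq CN^7,
\end{equation*}
a contradiction for large $N$.

Integrating \eqref{sys2} yields
\begin{equation*}
\delta\int_{\Os}U+\delta\int_\Sigma e^t\phi=\int_{\Os}U\big(P-\tau a|\nabla f|\big)+\int_\Sigma e^t\phi P.
\end{equation*}
Where $P>0$ we have $t<0$ and $\phi\leq e\ell$. Where $P>\tau a|\nabla f|$ we have in addition $W=W^{-1}+\phi a|\nabla f|\leq1+e\ell N^8/\tau$. Since $\ell^2/\tau=\ell^{1/2}$, \eqref{small} follows.

For the last assertion consider a component of $\{\mathsf{r}\leq r_1\}$. By the symmetry $(f,k)\to(-f,-k)$ we may assume $\varsigma=1$ on it. Put $\kappa=N\varepsilon/(4r_1)$ and $f_0=c\tau^{-1}(2-e^{\kappa\mathsf{r}})$. On $\{\mathsf{r}=r_1\}$ we have $\tau f_0=c(2-\ell^{-1/4})<F$. If $f-f_0$ is negative somewhere in the component, it therefore has an interior negative minimum. At that point $\nabla f=\nabla f_0$ and
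\begin{equation}\label{bar}
2c>F\geq\bA^{ij}\Big(\frac\phi W\nabla_{ij}f_0-k_{ij}\Big).
\end{equation}
If $\mathsf{r}\geq-6r_1$ then $\phi W^{-1}\nabla^2f_0=-a(\nabla^2\mathsf{r}+\kappa\,d\mathsf{r}^2)$. If $\mathsf{r}\leq-6r_1$ then $e^{\kappa\mathsf{r}}\leq\tau$, and $|\nabla^2f_0|\leq CN^2$. So for $\mathsf{r}\leq-r_1$ the right side of \eqref{bar} is at least $2N^3-CN^2$. For $|\mathsf{r}|\leq r_1$ we have $W\geq\ell|\nabla f_0|\geq c\kappa\ell^{-1/4}$, so that $1-a$ and $\chi$ are $O(\ell^{1/2})$. The term added to $k$ has a favorable sign, and by \eqref{trap} the right side is at least $3c-CN\ell^{1/2}$. Both cases contradict \eqref{bar}. Hence $F\geq\tau f_0\geq c$ where $\mathsf{r}\leq0$.
\end{proof}

\section{Existence of the Deformation}\label{sec6}

In this section $N$ is large and fixed. Constants may depend on $N$, but not on $\lambda$ or on the solution. We write $k$ for $\lambda k$, and $\mathsf{d}$ for the distance to $\Sigma$ in $\Os$.

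\begin{lemma}\label{gradient}
Every solution satisfies $|f|+|\nabla f|\leq C$.
\end{lemma}

\begin{proof}
The bound for $f=F/\tau$ is known. On a fixed neighborhood $\{\mathsf{d}\leq r_2\}$ the level sets of $\mathsf{d}$ are uniformly untrapped. At a positive interior maximum of $f-L_0\mathsf{d}$ in this set, \eqref{sys1} gives $0<-aH-\Tr_\perp k-\chi k_{11}$, where $1-a$ and $\chi$ are at most $(\ell L_0)^{-2}$. This is impossible for large $L_0$. The same argument applies to $-f$, and so $|f|\leq L_0\mathsf{d}$.

We now use a two-point maximum principle, in the manner of Ishii and Lions \cite{IL}. Extend $(\Os,g,k)$ to a closed manifold, and let $r_3$ be less than half its injectivity radius. Suppose that
\begin{equation*}
f(x)-f(y)-L(1-e^{-\Lambda r}),\qquad\quad r=\dist(x,y)\leq r_3,\quad x,y\in\Os,
\end{equation*}
has a positive maximum. If $L$ is large in terms of $\Lambda$, the previous bounds show that $0<r<r_3$ and $x,y\notin\Sigma$ at the maximum. Take a parallel frame along the geodesic from $y$ to $x$, with $e_1$ its tangent. At both points $\nabla f=qe_1$, where $q=L\Lambda e^{-\Lambda r}$. Varying each point along $e_1$, and then both together along $e_2$ and $e_3$, gives
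\begin{equation*}
\nabla_{11}f(x)\leq-\Lambda q,\qquad\nabla_{11}f(y)\geq\Lambda q,\qquad\Tr_\perp\nabla^2f(x)-\Tr_\perp\nabla^2f(y)\leq Cqr.
\end{equation*}
For large $L$ we have $a\geq\frac12$, whence $a^{-1}-1\leq2W^{-2}\leq(2+N)\chi$. So at both points \eqref{sys1} reads
\begin{equation*}
q^{-1}\big(\Tr_\perp\nabla^2f+\chi\nabla_{11}f\big)=a^{-1}\big(\tau f+\Tr_\perp k+\chi k_{11}\big)=\tau f+\Tr_\perp k+O(\chi).
\end{equation*}
Subtracting, we obtain
\begin{equation*}
\tau L(1-e^{-\Lambda r})<\tau\big(f(x)-f(y)\big)\leq Cr+(C-\Lambda)\big(\chi(x)+\chi(y)\big),
\end{equation*}
with $C$ independent of $\Lambda$ and $L$. Choosing $\Lambda=C$ and then $L$ large gives a contradiction. Hence $|\nabla f|\leq L\Lambda$.
\end{proof}

It follows that $W\leq C$ and $\chi\geq C^{-1}$, so both equations are uniformly elliptic. With $u=e^t$, \eqref{dZ} shows that
\begin{equation}\label{ab}
V=\mathbf{a}\nabla u+u\mathbf{b},\qquad\mathbf{a}=\phi W(2+pa^2)\bA,\qquad\mathbf{b}=\phi W\bA\Big(\frac\phi W\nabla^2f-k\Big)w.
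\end{equation}

\begin{lemma}\label{holder}
There is an $\alpha>0$ such that $\|f\|_{C^{1,\alpha}(\Os)}+\|t\|_{C^{0,\alpha}(M)}\leq C$ for every solution.
\end{lemma}

\begin{proof}
Balls are taken with small radius, and $\alpha\in(0,1)$ may decrease from line to line.

\emph{Step 1: the Hessian near $\Sigma$.} We have $|\bA^{ij}\nabla_{ij}f|\leq C$ and $f|_\Sigma=0$. Let $x_0\in\Sigma$. Krylov's boundary estimate \cite[Theorem 9.31]{GT}, which needs only uniform ellipticity, gives a bounded constant $c_0$ such that $\tilde f=f-c_0\mathsf{d}$ satisfies $|\tilde f|\leq Cr^{1+\alpha}$ on $B_r(x_0)\cap\Os$. For any $\varphi$ vanishing on $\Sigma$, Reilly's formula and $H>0$ give $\|\nabla^2\varphi\|_{L^2}\leq\|\Delta\varphi\|_{L^2}+C\|\nabla\varphi\|_{L^2}$. Since $|\Delta\varphi|\leq|\bA^{ij}\nabla_{ij}\varphi|+(1-\chi)|\nabla^2\varphi|$, we obtain the Cordes estimate
\begin{equation*}
\|\nabla^2\varphi\|_{L^2}\leq C\big(\|\bA^{ij}\nabla_{ij}\varphi\|_{L^2}+\|\nabla\varphi\|_{L^2}\big).
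\end{equation*}
Applying this to cutoffs of $\tilde f$, and interpolating the first derivatives, produces
\begin{equation}\label{m1}
\int_{B_r(x_0)\cap\Os}|\nabla^2f|^2\leq Cr^3+Cr^{-4}\int_{B_{2r}(x_0)\cap\Os}\tilde f^2\leq Cr^{1+2\alpha}.
\end{equation}

\emph{Step 2: the conformal factor near $\Sigma$.} Let $\mathsf{M}=\max_Mu$ and $u_1=u/\mathsf{M}\leq1$. Constants will not depend on $\mathsf{M}$. By \eqref{sys2} and \eqref{ab}, the distribution $\Div(\mathbf{a}\nabla u_1+u_1\mathbf{b})$ on $M$ is the sum of a bounded function and a bounded density on $\Sigma$. Also $|\mathbf{b}|\leq C(1+|\nabla^2f|)$, and $\mathbf{b}=0$ on $\cC$. On $B_r(x_0)\subset M$ let $v$ solve $\Div(\mathbf{a}\nabla v)=0$ with the boundary values of $u_1$. Testing with $u_1-v$ and using \eqref{m1} gives $\int_{B_r}|\nabla(u_1-v)|^2\leq Cr^{1+2\alpha}$. The De Giorgi-Nash estimate for $v$ then yields, for some $\alpha_0>\alpha$ and all $r'\leq r$,
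\begin{equation}\label{decay}
\int_{B_{r'}(x_0)}|\nabla u_1|^2\leq C\Big(\frac{r'}{r}\Big)^{1+2\alpha_0}\int_{B_r(x_0)}|\nabla u_1|^2+Cr^{1+2\alpha}.
\end{equation}
Caccioppoli's inequality bounds the energy at a fixed radius. The standard iteration lemma now gives $\int_{B_r(x_0)}|\nabla u_1|^2\leq Cr^{1+2\alpha}$.

\emph{Step 3: the function $Z$.} On $\Os$ let $\Psi=e^{Z/2}/\mathsf{M}=u_1W^{1/2}$. It is bounded, and $|\nabla\Psi|\leq C(|\nabla u_1|+|\nabla^2f|)$. Hence
\begin{equation}\label{m2}
\int_{B_r(x)\cap\Os}|\nabla\Psi|^2\leq Cr^{1+2\alpha}
\end{equation}
for $x\in\Sigma$, and therefore whenever $r\geq\mathsf{d}(x)$. In the interior $V/\mathsf{M}=2\phi W^{1/2}\bA\nabla\Psi+O(1)$, and this field has bounded divergence. So $\Psi$ satisfies the analogue of \eqref{decay} on interior balls. Iterating from the radius $\mathsf{d}(x)$, or from a fixed radius if $x$ is far from $\Sigma$, proves \eqref{m2} for all balls. Morrey's lemma gives $\|\Psi\|_{C^{0,\alpha}}\leq C$.

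The maximum of $u$ is attained in $\Os$, so $\max\Psi\geq1$ and consequently $\int\Psi\geq C^{-1}$. But $\mathsf{M}\int\Psi\leq C\int U\leq C$ by \eqref{small}. Thus $\mathsf{M}\leq C$. Since $Z\geq-2\varepsilon$, the function $Z$ is bounded in $C^{0,\alpha}$ and also satisfies \eqref{m2}.

\emph{Step 4: the gradient of $f$.} The relation $Z=2t+\frac12\log(1+\phi(t)^2|\nabla f|^2)$ determines $t$ as a smooth function of $Z$ and $|\nabla f|^2$. So we may write $w=\mathbf{w}(Z,\nabla f)$. At fixed $Z$ one computes $\partial\log a/\partial\log|\nabla f|=\chi$, which means that the derivative of $\mathbf{w}$ in its second argument is $\phi W^{-1}\bA$. Equation \eqref{sys1} therefore becomes
\begin{equation*}
\Div\mathbf{w}(Z,\nabla f)=\tau f+\bA^{ij}k_{ij}+\langle\partial_Z\mathbf{w},\nabla Z\rangle.
\end{equation*}
By Step 3, the right side has $L^1$ norm at most $Cr^{2+\alpha}$ on each ball of radius $r$. In a chart it is thus the divergence of a field bounded in $C^{0,\alpha}$, namely the gradient of its Newtonian potential. By Lemma \ref{gradient} we may modify $\mathbf{w}$ for large gradients. Then $f$ solves an equation $\partial_i\mathcal{A}^i(x,\partial f)=0$ in which $\partial\mathcal{A}/\partial\xi$ is bounded and uniformly positive, and $|\mathcal{A}(x,\xi)-\mathcal{A}(x',\xi)|\leq C(1+|\xi|)|x-x'|^\alpha$. Bounded solutions of such equations with zero Dirichlet data satisfy $C^{1,\alpha}$ estimates up to the boundary \cite{GG,Lieberman}. It follows that $t$ is bounded in $C^{0,\alpha}(\Os)$. The same holds on $\cC$ because $\Phi$ is harmonic.
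\end{proof}

\begin{proposition}\label{exist}
For all large $N$, the system \eqref{sys1}, \eqref{sys2} with $\lambda=1$ has a solution.
\end{proposition}

\begin{proof}
Let $\beta<\alpha$ be small and positive, let $C_0$ be large, and set
\begin{equation*}
\mathcal{O}=\big\{(f,u)\in C^{1,\beta}(\Os)\times C^{0,\beta}(M)\;:\;u>e^{-\varepsilon},\ \|(f,u)\|<C_0\big\}.
\end{equation*}
Given $(f,u)\in\overline{\mathcal{O}}$, evaluate all coefficients at $f$ and $t=\log u$, with $f$ replaced by zero on $\cC$. Let $\tilde f\in C^{2,\beta}$ solve the linear problem
\begin{equation*}
\bA^{ij}\big(\phi W^{-1}\nabla_{ij}\tilde f-k_{ij}\big)=\tau\tilde f,\qquad\qquad\tilde f|_\Sigma=0.
\end{equation*}
Define $\tilde{\mathbf{b}}$ as in \eqref{ab} with $\nabla^2\tilde f$ in place of $\nabla^2f$. Let $\tilde u\in H^1(M)$ be the unique solution of
\begin{equation*}
\int_M\Big(\langle\mathbf{a}\nabla\tilde u+u\tilde{\mathbf{b}},\nabla\varphi\rangle+(\tilde u-u)\varphi\Big)+\mathcal{L}(\varphi)=0\qquad\text{for all }\varphi\in H^1(M),
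\end{equation*}
where $\mathcal{L}(\varphi)=\int_{\Os}U(w(\tau f)+\delta-P)\varphi+\int_\Sigma u\phi(\delta-P)\varphi$. By the Schauder estimates for linear transmission problems, $\tilde u$ is $C^{1,\beta}$ up to each side of $\Sigma$. Hence $T_\lambda(f,u)=(\tilde f,\tilde u)$ is a compact homotopy. Applying the two Schauder estimates alternately shows that its fixed points are smooth on each side, and so they are solutions. By Lemmas \ref{floor} and \ref{holder}, none lies on $\partial\mathcal{O}$.

When $\lambda=0$ we have $\tilde f=0$ and $\tilde{\mathbf{b}}=0$. For $\kappa\in[0,1]$, a fixed point of $\kappa T_0+(1-\kappa)(0,1)$ therefore has $f=0$ and
\begin{equation*}
\int_M\Big(2\phi\langle\nabla u,\nabla\varphi\rangle+(1-\kappa)(u-1)\varphi\Big)+\kappa\mathcal{L}(\varphi)=0.
\end{equation*}
Put $u_*=e^{-\varepsilon+1/2N}$. Testing with $(u-1)_+$ and $(u_*-u)_+$ gives $u_*\leq u\leq1$. The De Giorgi-Nash estimate then bounds $u$ in $C^{0,\beta}$. So this homotopy has no fixed point on $\partial\mathcal{O}$ either. As $(0,1)\in\mathcal{O}$, the Leray-Schauder degree of $I-T_1$ on $\mathcal{O}$ is one.
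\end{proof}

\section{The Liu-Yau Mass and the Bekenstein Bound}\label{sec7}

\begin{proof}[Proof of Theorem \ref{thmLY}]
For each large $N$ let $\hat g$ be the metric on $M$ given by Proposition \ref{exist}. By Lemma \ref{floor}, the open set $O=\{|F|<c\}$ lies in $(\Omega\setminus\Sigma_h)\cup\cC$. Since $\hat g\geq e^{-2\varepsilon}\ell^2\tau^{-2}dF^2$, it contains all points whose $\hat g$-distance from $\Sigma'$ is less than $ce^{-\varepsilon}\ell^{-1/2}$. This distance tends to infinity with $N$.

Observe that $|\omega|_{\bar g}^2=E_1^2+W^{-2}(E_2^2+E_3^2)=|E|^2-|w\times E|^2$. Combining \eqref{scal}, \eqref{sys2}, \eqref{trap}, and the strict form of \eqref{ec} gives $\frac12e^{2t}\hat R\geq|\omega|^2_{\bar g}$ on $O\cap\Omega$. The same holds on $\cC$, by \eqref{scal} and the choice of $g_c$. As $t\geq-\varepsilon$, we conclude that
\begin{equation*}
\hat R\geq2|e^{-\varepsilon}\omega|^2_{\hat g}\ \text{ on }O,\qquad\qquad\hat g\geq e^{-2\varepsilon}g.
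\end{equation*}
By \eqref{jump}, $\Sigma$ is a corner.

Next consider the outer boundary. The positive harmonic function $\Phi$ satisfies a Neumann condition on $\Sigma'$, and $\int_\Sigma\Phi\leq CN^{16}\ell^{1/2}$ by \eqref{small}, with $C$ independent of $N$. The Poisson kernel of $\cC$ is bounded away from $\Sigma$. Hence $\Phi\leq CN^{16}\ell^{1/2}<1/(N+1)$ on $\{z\geq z_0/2\}$, which means that $t<0$ and $\Phi=e^{(N+1)t}/(N+1)$ there. By the Harnack inequality and Schauder estimates, each derivative of $\log\Phi$ is bounded on $\{z\geq3z_0/4\}$ independently of $N$. The derivatives of $t$ are thus $O(1/N)$ on this set. Along a subsequence, $\hat g$ converges smoothly there to $e^{2t_\infty}g_c$ for a constant $t_\infty\in[-\varepsilon,0]$.

Smooth the corner by Lemma \ref{smooth}, and apply Lemma \ref{neck} to the resulting sequence. We obtain regions contained in $\Omega\cup\cC$, with outer boundary $\Sigma'$, charge $e^{-\varepsilon}Q$, and area radius at least $e^{-\varepsilon}\rho-o(1)$. Their boundary metrics and mean curvatures converge to
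\begin{equation*}
e^{2t_\infty}(1+z_0)^2\sigma\qquad\text{and}\qquad\frac{e^{-t_\infty-\Lambda z_0}}{1+z_0}\big(|\vec H|-\delta\big),
\end{equation*}
the former smoothly. In particular the Gauss curvature is eventually positive, and Proposition \ref{key} applies. Let $N\to\infty$, and then send $\varepsilon$, $z_0$, $\delta$, $\varepsilon_0$ to zero in this order. This proves \eqref{family} for the original data, with $\cH=\frac{1}{8\pi}\int_\Sigma|\vec H|$. The optimization in $s$ is the same as in the proof of Theorem \ref{thmBY}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmJ}]
Let $Y=k(\eta,\cdot)-|\eta|^{-2}k(\eta,\eta)\eta$. This field is smooth, because a smooth invariant function vanishing on the axis is divisible by $|\eta|^2$. It satisfies $\Div Y=8\pi J(\eta)=0$, and its flux through $\Sigma$ is $8\pi\cJ$. Thus $E'=Y/\cR_c$ is a divergence free field of charge $2\cJ/\cR_c$. The tensor $k'=|\eta|^{-2}(Y\otimes\eta+\eta\otimes Y)$ is trace free and orthogonal to $k-k'$, and $|k'|^2=2|Y|^2/|\eta|^2\geq2|E'|^2$.

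In case (1) it follows that $R=16\pi\mu+|k|^2\geq2(|E|^2+|E'|^2)$. We apply Theorem \ref{thmBY} to the pair $(E,E')$.

In case (2), reflections across the surfaces orthogonal to $\eta$ are local isometries, also near the axis, and $k'$ is the odd part of $k$. Hence $k'$ is smooth and $\Div k'$ is parallel to $\eta$. Since $(\Div k')(\eta)=\Div Y=0$, it is divergence free. Replacing $k$ by $k-k'$ therefore leaves $J$ and $\theta_\pm$ unchanged, and increases $8\pi\mu$ by at least $|E'|^2$. The right side of \eqref{ec} is a nonnegative quadratic form in $E$ bounded by $|E|^2$. So the new data satisfy \eqref{ec} for each field $(\cos\vartheta)E+(\sin\vartheta)E'$. Choose $\vartheta$ to maximize the charge, and apply Theorem \ref{thmLY}, whose proof used only \eqref{ec}.

This proves the first assertion. With the new value of $\rho_*$, which we may assume to be positive, it gives
\begin{equation*}
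m^2\geq\Big(\frac{\rho_*^2+Q^2}{2\rho_*}+\frac{2\cJ^2}{\rho_*\cR_c^2}\Big)^2\geq\frac{(\rho_*^2+Q^2)^2}{4\rho_*^2}+\frac{2\cJ^2}{\cR_c^2}.
\end{equation*}
Now \eqref{mainJ} follows from $\rho\leq\rho_*<\cR_0$. Multiplying by $\cR^2$ yields $(m\cR)^2-\cJ^2\geq\frac14(\rho^2+Q^2)^2$, which is \eqref{bek}.
\end{proof}

\end{document}
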